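\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\begin{document}
\title{Logarithmic Self-Acceleration of Noisy Flame Fronts in Channel and
Radial Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Sivashinsky equation is studied for a flame front whose slope is driven by
Gaussian white noise of fixed intensity per unit length. We prove that noise of
any strength raises the velocity without bound as the front gets larger, and
that it does so logarithmically. In a channel of width $2\pi L$ the mean
velocity lies between multiples of $\ln L$ and $\ln^2L$. The radius of an
expanding front lies almost surely between multiples of $t\ln t$ and
$t\ln^2t$. The velocity therefore neither saturates nor follows a power law.
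The asymptotic acceleration and roughening exponents, estimated earlier as
$1.35$ and $0.74$, are both exactly $1$.
\end{abstract}
\maketitle

This Letter rests on the observation that a wrinkled front can hold down its
long waves only by redistributing the energy of its short ones, and that this
energy has a floor. White noise excites all wavelengths. Each new range of
scales must therefore either wrinkle or lift the smaller wrinkles above their
floor. In both cases the front gains a fixed amount of velocity, and the gains
add up to a logarithm of its size. We turn this observation into a proof for
premixed flames in the Sivashinsky approximation \cite{Siv,FSF}, in a form that
passes from channels to radial growth. A complementary upper bound then fixes
the scaling exponents. What remains undecided is described at the end of the
Letter.

Without noise, a flame in a channel of width $2\pi L$ can travel as a giant cusp
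whose velocity is bounded in $L$ \cite{TFH}. With noise, simulations were fitted
by a power law $v\sim L^\mu$ \cite{OGKP,GKOP}. Galanti, Kupervasser, Olami and
Procaccia \cite{GKOP} argued that an expanding flame then has mean radius
$r_0\sim t^\beta$ and width $W\sim r_0^\chi$, with
\begin{equation}
\beta=1+\mu=1/\chi , \label{rel}
\end{equation}
and from $\mu\approx0.35$ they predicted $\beta\approx1.35$ and
$\chi\approx0.74$. Other simulations indicated instead that the velocity
saturates \cite{KOGP,KS}. The closest theorem that we know is that of Otto,
Palmieri and Wagner \cite{OPW} on optimal curves in a Brownian potential, a
time-discrete version of our problem without instability or diffusion. They
found an energy density that grows like the number of dyadic scales. Their
analysis is variational, whereas the unstable flame equation has no comparison
principle to support such an analysis.

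In rescaled variables an expanding front $r(\theta,\tau)$ obeys \cite{FSF,GKOP}
\[
r_\tau=\frac{r_\theta^2}{2r_0^2}+\frac{r_{\theta\theta}}{r_0^2}
+\frac{\gamma}{2r_0}I\{r\}+1,\qquad r_0=\av r .
\]
Here $\av\cdot$ is the average along the front, $\gamma>0$ measures the thermal
expansion, and $I$ multiplies the $k$th Fourier mode by $|k|$. We put
$\kappa=\gamma/2$, $t=\kappa^2\tau$, $h=r-\tau$, $R=\kappa r_0$, and add a noise
with $\av\eta=0$:
\begin{equation}
h_t=\frac{h_\theta^2}{2R^2}+\frac{h_{\theta\theta}}{R^2}+\frac{I\{h\}}R+\eta,
\qquad v\equiv\frac{d\av h}{dt}=\frac{\av{h_\theta^2}}{2R^2}. \label{model}
\end{equation}
In radial geometry $\dot R=1/\kappa+\kappa v$. The channel, in units in which
the Markstein diffusivity is $1$, is Eq.~(\ref{model}) with $R\equiv L$.
Ref.~\cite{GKOP} keeps the noise per unit length fixed by giving every mode the
variance $2f/L$. We apply this prescription to the slope $h_\theta/R$, with
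Gaussian noise in the It\^o sense:
\begin{equation}
\frac{\eta_\theta}R=\sum_{k\ne0}\eta_ke^{ik\theta},\qquad
\eta_k=\sqrt{\frac{2f}R}\;\xi_k,\qquad
\E\,\xi_k(t)\xi_{k'}(t')=\delta_{k,-k'}\delta(t-t'). \label{noise}
\end{equation}
This is white noise in time and arclength, of amplitude
$\sigma=\sqrt{4\pi f}>0$. The initial front is smooth, with $R(0)\ge2$, and
otherwise arbitrary. The width is $W=\av{(h-\av h)^2}^{1/2}$, and an overbar
denotes the time average over $[0,T]$. The letters $c,C$ stand for positive
absolute constants, and $\asymp$ means equality up to such constants. We set
\[
\epsilon=\min(\sigma,1),\qquad a_\sigma=\frac{\epsilon}{\ln(2/\epsilon)} .
\]

We shall prove three statements, for every $\sigma>0$. {\em In a channel with
$L\ge L_0(\sigma)$, almost surely every limit point of $\bar v$ as $T\to\infty$
satisfies}
\begin{equation}
c\,a_\sigma\ln L\le\bar v\le\Big(\frac2{\pi^2}+o(1)\Big)\ln^2L, \label{chan}
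\end{equation}
{\em where $o(1)$ is deterministic and refers to $L\to\infty$. In radial
geometry, almost surely as $\tau\to\infty$,}
\begin{equation}
c\,\gamma^2a_\sigma\,\tau\ln\tau\le r_0(\tau)\le
\Big(\frac{\gamma^2}{2\pi^2}+o(1)\Big)\tau\ln^2\tau . \label{rad}
\end{equation}
{\em In the same two limits, respectively,}
\begin{equation}
\overline W=L^{1+o(1)},\qquad \overline W=r_0^{1+o(1)} . \label{width}
\end{equation}
Thus (\ref{rel}) holds, but with $\mu=0$ and $\beta=\chi=1$. The lower bounds
are our main result, since they show that the acceleration never ends. For weak
noise their prefactor $a_\sigma$ is much larger than the $\sigma^{4/3}$ that
scaling gives for a front without the instability \cite{MK}.

To treat both geometries at once we cut the radial growth into epochs. The
$n$th epoch is the time during which $L\le R<2L$, with $L=2^n$. In the variables
$x=L\theta$, $ds=L^2dt/R^2$ and $u=h_x$ we have
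\begin{equation}
u_s=uu_x+u_{xx}+b\Lambda u+\sigma b^{3/2}\xi,\qquad
\frac{d\av h}{ds}=\frac12\av{u^2}. \label{equ}
\end{equation}
Here $\Lambda=I/L$, $b=R/L$, and $\xi$ is standard space-time white noise with
its spatial mean removed. After the epoch ends we continue (\ref{equ}) with
$b=2$. The channel is the case $b=1$. Equation (\ref{equ}), together with the
equation for $b$, is semilinear. The fixed point argument and energy estimate
used for the stochastic Burgers equation \cite{DDT} give a unique solution with
continuous slope for as long as $R$ is finite. The upper bound will show that
$R$ cannot diverge in finite time.

We begin with the lower bounds. They use only that $b$ is adapted to the
filtration $\F$ and lies in $[1,2]$. Up to Eq.~(\ref{floor}), all times are
those of (\ref{equ}), and periodic functions are viewed as functions on the
line. Let $P_y=e^{-y\Lambda}$ be convolution with the Poisson kernel
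$p_y(x)=y/[\pi(x^2+y^2)]$. We need the elementary properties
\begin{equation}
p_y*p_{y'}=p_{y+y'},\qquad
|\partial_x^j\partial_y^ip_y|\le Cy^{-i-j}p_y\quad(i+j\le3),\qquad
p_y(\cdot+a)\asymp p_\ell , \label{kernel}
\end{equation}
the last for $|a|\le\ell$ and $\ell/2\le y\le3\ell$. Put $U_y=P_yu$ and
$V_y=P_y(u^2)-U_y^2\ge0$. The local variance $V_y$, familiar from Garsia's norm
\cite{Gar}, is the energy of the wrinkles smaller than $y$.

These wrinkles are swept along by larger ones, so we measure their energy in
moving frames. An {\em observer} starting at time $s$ is a path
$X_t=X_s+\int_s^t\dot X$, where $X_s$ is $\F_s$-measurable and $\dot X$ is
progressively measurable with locally bounded paths. It sees the energy
\[
E_y[X](t)=V_y(X_t,t)+\tfrac12\big(U_y(X_t,t)+\dot X_t\big)^2 .
\]
The second term charges the observer for moving through the wrinkles in search
of quiet places. Write $\|\cdot\|_s=\E[(\cdot)^2|\F_s]^{1/2}$. Given an integer
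$K\ge2$ and a tolerance $\vartheta$, we call $\lambda$ a {\em floor at scale
$y$} if, for every $s\ge0$ and every observer starting at $s$,
\begin{equation}
\Delta\equiv\max_{s\le t_1\le t_2\le s+Ky}
\int_{t_1}^{t_2}\big(\lambda-E_y[X]\big)\,dt
\quad\text{satisfies}\quad\|\Delta\|_s\le\vartheta Ky . \label{deficit}
\end{equation}
Clearly $0$ is a floor at scale $1$. The central claim is that floors rise at a
fixed rate. {\em There are absolute constants $g_0,\vartheta_0,K_0$ such that,
with}
\begin{equation}
g=g_0\epsilon,\qquad\vartheta=\vartheta_0\epsilon^{3/2}\le g,\qquad
K=\lceil K_0/\epsilon\rceil , \label{param}
\end{equation}
{\em if $\lambda$ is a floor at scale $y\ge1$ and $\ell=Ky\le L$, then
$\lambda+g$ is a floor at scale $\ell$.} The proof has three steps, and we take
$K_0\ge2$ throughout. It borrows from quantitative homogenization \cite{AS} the
principle that a monotone quantity which hardly changes between two scales can
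hardly fluctuate.

The first step expresses the energy at scale $\ell$ through observers at scale
$y$. Fix an observer $X$ and a time block of length $\ell$, which we label
$[0,\ell]$. Let $t_*$ be the first time at which
$\int_0^t|U_\ell(X)+\dot X|$ reaches $\ell$. Put $B=U_\ell(X)+\dot X$ before
$t_*$ and $B=0$ afterwards, and define
\[
Y_t=X_t-\int_0^tB,\qquad q_t(z)=p_{\ell-y}(z+Y_t-X_t),\qquad
\nu_t(z)=U_y(Y_t+z,t)-U_\ell(X_t,t).
\]
Thus $\dot Y=-U_\ell(X)$ before $t_*$ and $\dot Y=\dot X$ afterwards. For each
real $z$ the path $Y+z$ is an observer; write $E^z=E_y[Y+z]$. The semigroup
property gives $\int q\nu\,dz=0$ and $V_\ell(X)=\int q\,[V_y(Y+z)+\nu^2]\,dz$.
Also $(U_\ell(X)+\dot X)^2=(U_\ell(X)+\dot Y)^2+B^2$, since one of the two terms
on the right vanishes. Hence
\begin{equation}
E_\ell[X]=\int q\,\big(E^z+\tfrac12\nu^2\big)\,dz+\tfrac12B^2 . \label{split}
\end{equation}

Let $\Delta^z$ be the deficit (\ref{deficit}) of $Y+z$ on the block, and let
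$\hat\Delta=\int p_\ell(z)\Delta^zdz$. By hypothesis and Minkowski's inequality,
$\|\hat\Delta\|_0\le\vartheta\ell$. The integral $\int_0^t(E^z-\lambda)$ stays
within $\Delta^z$ of its running maximum $A^z_t$. We therefore introduce the
{\em positive} measure $d\Pi=(dA^z_t+\frac12\nu^2dt)\,dz$. For a subinterval $J$
and a weight $\varphi_t(z)$, integration by parts in time gives, path by path,
\begin{equation}
\Big|\int_J\!\int\varphi\,\big(E^z+\tfrac12\nu^2-\lambda\big)\,dz\,dt
-\int_{J\times\mathbb R}\varphi\,d\Pi\Big|
\le\int\Delta^z\,{\rm var}_J\varphi(z)\,dz . \label{parts}
\end{equation}
Here ${\rm var}_J\varphi$ is the total variation in time plus the values of
$|\varphi|$ at the two ends of $J$. Since $\int|B|\le\ell$,
Eq.~(\ref{kernel}) gives $q\asymp p_\ell$ and ${\rm var}_Jq\le Cp_\ell$. Define
the gain of the block by
\[
\G=\frac1\ell\int_{[0,\ell]\times\mathbb R}p_\ell(z)\,d\Pi
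+\frac1\ell\int_0^\ell B^2dt .
\]
Then (\ref{split}) and (\ref{parts}) yield, for every subinterval $J$,
\begin{equation}
\int_J\big(E_\ell[X]-\lambda\big)\,dt\ge-C_1\hat\Delta,\qquad
\int_0^\ell\big(E_\ell[X]-\lambda\big)\,dt\ge c\,\ell\G-C_1\hat\Delta ,
\label{block}
\end{equation}
with an absolute $C_1\ge1$. If $t_*\le\ell$, the Cauchy--Schwarz inequality
gives $\G\ge1$.

The second step shows that noise and instability force a gain: for all
sufficiently small $\vartheta_0$,
\begin{equation}
\mathbb P(\G\ge c\epsilon\,|\,\F_0)\ge c , \label{gain}
\end{equation}
with $c$ independent of $\vartheta_0$ and $K_0$. Let $y_0=\sqrt\epsilon\,\ell$.
Since $\ell\ge K\ge1/\epsilon$, we have $y\le y_0$ and $1/y_0\le\sqrt\epsilon$.
For $0\le s\le\ell/2$, real $a$, and $s\le t\le s'\equiv s+\ell/2$, consider the
smoothed curvature
\[
m_t=(\partial_xP_{H_t}U_y)(Y_t+a,t),\qquad H_t=y_0+\int_s^tb .
\]
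The smoothing length obeys $y_0+t-s\le H_t\le2\ell$. Its growth exactly cancels
the unstable term $b\Lambda u$, so that
\[
dm=\Big\{\tfrac12\partial_x^2P_HP_y\big[(u+\dot Y)^2\big]
+\partial_x^3P_HU_y\Big\}(Y_t+a)\,dt+dM ,
\]
where $M$ is a continuous martingale with $M_s=0$. Before $t_*$ the stress
$P_y[(u+\dot Y)^2]$, evaluated at $Y+z$, equals $V_y+\nu^2=E^z+\frac12\nu^2$.
This is the combination that appears in (\ref{parts}). Derivatives of $p_H$
integrate to zero, so on the event $t_*>\ell$,
\begin{align}
m_s+M_{s'}={}&\int p'_{H_{s'}}(a-z)\,\nu_{s'}\,dz
-\int_s^{s'}\!\!\int p'''_H(a-z)\,\nu\,dz\,dt\nonumber\\
&-\frac12\int_s^{s'}\!\!\int p''_H(a-z)
\big(E^z+\tfrac12\nu^2-\lambda\big)\,dz\,dt . \label{balance}
\end{align}

Let $\Omega$ be the average of $y_0|m_s+M_{s'}|$ over $s$ uniform in
$[0,\ell/2]$ and $a$ with density $p_\ell$. By (\ref{kernel}), the average over
$a$ turns $|p_H^{(j)}(a-z)|$ into at most $CH^{-j}p_\ell(z)$. At fixed $t$ and
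for $j=2,3$, the average over $s$ turns $H^{-j}$ into at most
$Cy_0^{1-j}/\ell$. Also $\ell^{-1}\iint p_\ell|\nu|\le\sqrt{2\G}$. The first two
terms of (\ref{balance}) thus contribute at most $Cy_0\sqrt\G/\ell$ and
$C\sqrt\G/y_0$ to $\Omega$. In the third we use (\ref{parts}). The integral
against $\Pi$ contributes at most $C\G$. The error contributes at most
$C\hat\Delta/y_0$, because the average of ${\rm var}\,p_H''(a-z)$ over $a$ is at
most $Cy_0^{-2}p_\ell(z)$. Altogether,
\begin{equation}
\Omega\le C\big(\sqrt{\epsilon\G}+\G+\hat\Delta/y_0\big)
\qquad\text{if }t_*>\ell . \label{Omega}
\end{equation}
The floor $\lambda$, which may be large, has dropped out.

On the other hand, $\Omega$ cannot always be small. The quadratic variation of
$M$ grows at the rate
\[
\frac{\sigma^2b^3}{2\pi L}\sum_{k\in\mathbb Z/L}k^2e^{-2|k|(H+y)}
\asymp\frac{\sigma^2}{H^3},
\]
where we used $y\le H\le2L$. Its total on $[s,s']$ is therefore
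$\asymp\sigma^2/y_0^2$ on every path. Since $m_s$ is $\F_s$-measurable, the
conditional second moment of $m_s+M_{s'}$ is at least
$c(m_s^2+\sigma^2/y_0^2)$. By the Burkholder--Davis--Gundy inequality its
conditional fourth moment is at most $C(m_s^2+\sigma^2/y_0^2)^2$. The
Paley--Zygmund inequality now shows that $y_0|m_s+M_{s'}|\ge c\sigma$ with
conditional probability at least $c$. The fraction of pairs $(s,a)$ for which
this happens lies in $[0,1]$ and has conditional mean at least $c$. It follows
that $\mathbb P(\Omega\ge c_0\epsilon\,|\,\F_0)\ge c_0$ for an absolute $c_0$.

Next, $\|\hat\Delta/y_0\|_0\le\vartheta_0\epsilon$. For small $\vartheta_0$,
Chebyshev's inequality bounds by $c_0/2$ the probability that the term
$C\hat\Delta/y_0$ in (\ref{Omega}) exceeds $c_0\epsilon/2$. With conditional
probability at least $c_0/2$, then, either $t_*\le\ell$ or
$\sqrt{\epsilon\G}+\G\ge c\epsilon$. Each alternative implies
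$\G\ge c\epsilon$, and (\ref{gain}) is proved.

The third step adds up $K$ consecutive blocks, starting from any time $s$. Let
${\bf1}_i$ indicate the event (\ref{gain}) in block $i$. There is an absolute
$c_1\le1$ such that this event has probability at least $c_1$ given the past of
the block, and such that the integral of $E_\ell[X]-\lambda-g$ over the block is
at least
\[
\zeta_i=c_1\epsilon\ell\,{\bf1}_i-C_1\hat\Delta_i-g\ell .
\]
Choose $g_0=c_1^2/2$, and then $\vartheta_0$ so small that also
$C_1\vartheta_0\le g_0$. Given the past of its block, $\zeta_i$ has nonnegative
mean and $L^2$ norm at most $2\epsilon\ell$. Let $\Sigma_k$ be the martingale
obtained by summing the $\zeta_i$ minus their conditional means. Any subinterval
of $[s,s+K\ell]$ consists of whole blocks and at most two partial ones. By
(\ref{block}), the deficit relative to $\lambda+g$ at scale $\ell$ is at most
\[
2\max_{k\le K}|\Sigma_k|+2\max_{i\le K}\big(C_1\hat\Delta_i+g\ell\big).
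\]
Doob's inequality bounds the norm $\|\cdot\|_s$ of the first term by
$8\epsilon\ell\sqrt K$. That of the second is at most
$4g\ell\sqrt K\le2\epsilon\ell\sqrt K$. Their sum is at most $\vartheta K\ell$
if $K_0=100/\vartheta_0^2$. This proves the claim.

By induction, $jg$ is a floor at scale $y=K^j$ whenever $K^j\le L$. Take
observers at rest and average over their position. Their mean energy is
$\av{V_y+\frac12U_y^2}\le\av{u^2}$. For every $s$ we obtain
\begin{equation}
\frac1{K^{j+1}}\int_s^{s+K^{j+1}}\av{u^2}\,dt\ge jg-\Delta_s',\qquad
\|\Delta_s'\|_s\le g . \label{floor}
\end{equation}
In the channel we apply this to consecutive intervals. The strong law for
martingale differences of bounded variance gives $\liminf\bar v\ge(j-1)g/2$.
With $j=\lfloor\ln L/\ln K\rfloor$ and $\ln K\le C\ln(2/\epsilon)$, this is the
lower bound in (\ref{chan}) for all $L\ge K^4$.

The passage to radial growth needs no scaling assumption. In the $n$th epoch
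take $j=\lfloor\ln L/(2\ln K)\rfloor$, and let $S$ be the least multiple of
$K^{j+1}$ that exceeds $4L/(\kappa jg)$. For large $n$ we have
$S\le5L/(\kappa jg)$. By (\ref{floor}) and Chebyshev's inequality,
$\int_0^S\av{u^2}ds\ge jgS/2$ except with probability $4/j^2$. If this holds,
the epoch must end before $s=S$, since otherwise $R$ would grow within it by at
least $\kappa jgS/4>L$. The exceptional probabilities are summable in $n$, and
$dt\le4\,ds$. Almost surely, therefore, every late epoch lasts a time at most
$C2^n/(\kappa a_\sigma n)$. Summing over epochs gives
$t\le CR/(\kappa a_\sigma\ln R)$ for large $R$. Since $R\ge t/\kappa$, the lower
bound in (\ref{rad}) follows.

We turn to the upper bounds, and return to the variables of (\ref{model}).
Following optimal paths is known to give logarithmic velocity bounds for forced
Hamilton--Jacobi equations \cite{KKS} and for the Kuramoto--Sivashinsky equation
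\cite{LKQZ}. We use the diffusive form of this idea, the adjoint method of
Evans \cite{Ev}, together with analytic continuation.

First we subtract the rough part of the front. Let $\Gamma=n2^n$ when
$2^n\le R<2^{n+1}$, and define
\[
Z_t=R^{-2}\big(Z_{\theta\theta}-\Gamma I\{Z\}\big)+\eta,\qquad Z(0)=0,\qquad
N=\big(\|Z_\theta\|_\infty+\|I\{Z\}\|_\infty\big)/R .
\]
Almost surely,
\begin{equation}
\limsup_{T\to\infty}\overline{N^2}\le C\sigma^2\ln L\quad\text{(channel)},
\qquad N^2=O(\ln R)\quad\text{(radial)}. \label{OU}
\end{equation}
To see this, let $Z^{(n)}$ be the part of $Z$ generated by the noise of epoch
$n$. In the variables of (\ref{equ}) its mode $k$ is damped at the rate
$k^2+n|k|$. The values of $Z^{(n)}_x$ and $\Lambda Z^{(n)}$ are thus stochastic
integrals with quadratic variation at most
\[
C\sigma^22^{-n}\sum_{0\ne k\in2^{-n}\mathbb Z}(k^2+n|k|)^{-1}\le C\sigma^2 .
\]
For their increments the corresponding bound is
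$C\sigma^2(|x-x'|+|s-s'|^{1/2})$. By Gaussian chaining, their suprema on a unit
square have sub-Gaussian tails on the scale $C\sigma$. The epoch lasts at most
$\kappa2^n$ and is covered by $O(4^n)$ squares. By the Borel--Cantelli lemma,
$Z^{(n)}_\theta$ and $I\{Z^{(n)}\}$ are bounded by $C\sigma2^n\sqrt n$ during the
epoch, for all large $n$. Afterwards their suprema cannot grow, by the maximum
principle. Summing over $n$ proves the radial statement. In the channel the same
estimates give $\E N^2\le C\sigma^2\ln L$, and we apply the ergodic theorem to
the Ornstein--Uhlenbeck process $Z$.

Put $\phi=h-Z$ and $w=\phi_\theta/R$. Since $Z_\theta$ and $I\{Z\}$ are
H\"older continuous, $\phi$ is twice differentiable in $\theta$. For any
$0<\delta\le1/4$,
\begin{equation}
\Big|\phi_t-\frac{\phi_{\theta\theta}}{R^2}-\frac{I\{\phi\}}R-\frac{w^2}2\Big|
\le\frac\delta2w^2+F(t),\qquad F=\frac{N^2}\delta+(1+2\ln R)N . \label{phi}
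\end{equation}
Fix $T$ and let $\rho>0$, with $\av\rho=1$, solve backwards in time
\[
\rho_t=(w\rho)_\theta/R-\rho_{\theta\theta}/R^2,\qquad
\rho(T)=e^{\phi(T)}/\av{e^{\phi(T)}} .
\]
Write $[\psi]=\overline{\av{\rho\psi}}$. For an angle $x$ and for $y\ge0$, let
$\Phi=e^{-yI}\phi(\cdot+x)$, $\tilde w=\Phi_\theta/R$ and
$G(x,y)=[I\{\Phi\}/R]$, and put $G_0=G(0,0)$. By Jensen's inequality, the lower
bound on $\phi_t$ in (\ref{phi}) remains true with $\Phi,\tilde w$ in place of
$\phi,w$. Integrating against $\rho$, we get
\begin{align}
T^{-1}\av{\rho\phi}\big|_0^T&\le G_0-\tfrac{1-\delta}2[w^2]+\bar F,
\label{a}\\
T^{-1}\av{\rho\Phi}\big|_0^T&\ge
G+\tfrac{1-\delta}2[\tilde w^2]-[w\tilde w]-\bar F. \label{b}
\end{align}
At time $T$, Jensen's inequality also gives
$0\le\av{\rho\ln\rho}\le\av{\rho\phi}-\av\phi$ and
$\av{\rho(\Phi-\phi)}\le\ln(\av{e^\Phi}/\av{e^\phi})\le0$. Put
$\omega=1+\bar F+{\rm osc}\,h(0)/T$ and $Q=G_0+\omega$. Since $\av\phi=\av h$,
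Eq.~(\ref{a}) implies
\begin{equation}
\bar v+T^{-1}\av{\rho\ln\rho}(T)+\tfrac{1-\delta}2[w^2]\le Q . \label{Q}
\end{equation}
Now subtract (\ref{a}) from (\ref{b}) and use
$\frac{1-\delta}2(\tilde w^2+w^2)-w\tilde w\ge
\frac{1-2\delta}2(\tilde w-w)^2-\frac32\delta w^2$. The result is
\begin{equation}
D(x,y)\equiv G_0-G+2\omega+4\delta Q>\tfrac{1-2\delta}2\,[(\tilde w-w)^2].
\label{parab}
\end{equation}

The function $\Xi=D+i[\tilde w-w]$ is holomorphic in $\zeta=e^{ix-y}$ for
$|\zeta|<1$, because $I\{\Phi\}-i\Phi_\theta$ contains only positive modes. Also
${\rm Re}\,\Xi(0)\ge Q$. Inequality (\ref{parab}) confines $\Xi$ to the inside of
a parabola. Indeed, if $\sqrt{2(1-2\delta)\Xi}=S_1+iS_2$ with $S_1>0$, it gives
$S_1^2-S_2^2\ge S_1^2S_2^2$, so $|S_2|\le1$. By the Schwarz--Pick lemma, a
holomorphic map of the disc into this strip has derivative at most
$(4/\pi)/(1-|\zeta|^2)$. Integration along a radius gives
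\begin{equation}
\sqrt{2(1-2\delta)Q}\le\sqrt{1+2D(0,y)}+\frac2\pi\ln\coth\frac y2 .
\label{Schwarz}
\end{equation}

Diffusion cuts off this logarithm. Let $\mathcal J=[(\rho_\theta/(R\rho))^2]$.
The equation for $\rho$ gives
$\mathcal J=[w\rho_\theta/(R\rho)]+T^{-1}\av{\rho\ln\rho}|_0^T$, so
$\mathcal J\le CQ$ by (\ref{Q}). Since $R$ is nondecreasing, (\ref{Q}) and
(\ref{parab}) imply
\[
\partial_yD(0,y)=\overline{\av{\rho_\theta\tilde w}}
\le R(T)\sqrt{\mathcal J[\tilde w^2]}\le CR(T)(Q+D).
\]
As $D(0,0)=2\omega+4\delta Q$, Gronwall's inequality gives
$D\le C(\omega+\delta Q)$ at $y=\delta/R(T)$. For small $\delta$,
Eqs.~(\ref{Q}) and (\ref{Schwarz}) now yield
\begin{equation}
(1-C\sqrt\delta)\sqrt{2\bar v}\le\frac2\pi\ln\frac{3R(T)}\delta+C\sqrt\omega .
\label{upper}
\end{equation}
By (\ref{OU}), $\omega=O(\ln^{3/2}R)$ at fixed $\delta$ and $\sigma$. In the
channel we let $T\to\infty$, then $L\to\infty$, then $\delta\to0$, and obtain
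the upper bound in (\ref{chan}). In radial geometry
$R(T)=R(0)+T/\kappa+\kappa T\bar v$, with $\bar v=O(\ln^2R(T))$. This excludes a
divergence of $R$ in finite time and shows that $\ln R(T)/\ln T\to1$. The upper
bound in (\ref{rad}) then follows from (\ref{upper}).

It remains to find the width. The Poincar\'e inequality gives
$W\le R\sqrt{2v}$, so $\overline W\le R(T)\sqrt{2\bar v}$, which is the upper
half of (\ref{width}). For the lower half consider $h_1=\av{h\cos\theta}$. It
satisfies $|h_1|\le W$, its drift is at most $v+\sqrt{2v}$ in modulus, and its
quadratic variation grows at the rate $fR$. Apply It\^o's formula to
$A\,(1-\cos(h_1/A))$ with a constant $A>0$, and use $\cos z\ge1-|z|$:
\begin{equation}
\frac f{2A}\Big(\bar R-\frac{R(T)\overline W}A\Big)
\le\bar v+\sqrt{2\bar v}+\frac{2A+|M'_T|}T . \label{ito}
\end{equation}
Here $M'$ is a local martingale with quadratic variation at most $fT\bar R$.

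In the channel take $A=L/\ln^3L$. The last term vanishes as $T\to\infty$, and
(\ref{chan}) forces $\liminf\overline W\ge A/2$ for large $L$. In radial geometry
take $A=T/\ln^3T$, with $T$ a power of $2$. Eventually $fT\bar R\le T^2\ln^3T$.
The exponential martingale inequality and the Borel--Cantelli lemma then give
$|M'_T|\le T\ln^2T$ for all large such $T$. The right side of (\ref{ito}) is thus
$O(\ln^2T)$, while $\bar R\ge T/(2\kappa)$. Hence
$\overline W\ge A\bar R/(2R(T))=T^{1-o(1)}$. Since $T\overline W$ is
nondecreasing, this extends to all large $T$, and (\ref{width}) is proved.

We close with the limits of these results. First, we have not decided between
$\ln L$ and $\ln^2L$. We expect the lower order to be the true one. Simulations
of the fully nonlinear Frankel equation give a fractal excess proportional to
$\gamma^2$ \cite{BS}, and the expansion of $L^{{\rm const}\cdot\gamma^2}$ to
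order $\gamma^2$ contains a single logarithm. This is only a heuristic argument.

Second, the lower bounds need noise of fixed strength in the slope at long
wavelengths. If the variance $2f/L$ is assigned to the modes of $h_\theta$
instead of $h_\theta/L$, as a literal reading of Refs.~\cite{GKOP,KOGP}
suggests, then $\sigma\propto1/L$ and we do not prove that the velocity diverges.
Nor do we prove it for noise that is white in $h$ with a fixed short-distance
cutoff. The upper bounds, however, use the noise only through (\ref{OU}), whose
proof is unchanged if the variances of the modes are reduced. They exclude
$\mu>0$ and $\beta>1$ under both of these conventions as well.

Third, our statements are asymptotic, and they concern the weakly nonlinear
equation (\ref{model}) rather than real flames. For weak noise the lower bound
overtakes the velocity of the giant cusp only at sizes far beyond those
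simulated. Moreover $\ln^pL$ has the local exponent $p/\ln L$, so a power-law fit
over a limited range does not contradict (\ref{chan}).

To summarize, white noise in the slope adds a fixed amount of velocity for every
fixed ratio of scales, and this makes an expanding flame accelerate forever.
The acceleration is logarithmic, and the exact exponents are $\mu=0$ and
$\beta=\chi=1$. A natural next question is whether the wrinkles themselves
generate enough randomness at long wavelengths to sustain the same mechanism
when the external noise has short range.

\end{document}
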